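# Roughness and shocks of two- and three-dimensional interfaces in heavy-tailed disorder

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the ground state of an elastic interface of internal dimension $d=2$ or $3$, held by a quadratic well in a short-range random potential with tail index $\mu$. For every $1/2<\mu<5/2$ we determine its roughness up to constant factors. In $d=2$ the Flory exponent holds, with explicit logarithmic corrections. In $d=3$ the exponent is $\zeta=\max(4-2\mu,1)/(2\mu-1)$. For $\mu<3/2$ we obtain the scaling limit of the interface as the well is displaced. It is an explicit Poisson functional with stable marginals, whose shocks come in pairs of equal size and have density $4\mu s^{-1-2\mu}$. All these results are proved.

## I. Introduction and model

A deep impurity can hold an elastic interface far from its rest position. If the depths of the impurities follow a power law, this happens on all scales. It can then change both the roughness of the interface and the jumps, or shocks, of its ground state.

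Gueudré and Le Doussal [1] solved this problem for a particle, that is, in internal dimension $d=0$. They found the laws of its position and energy, and a shock density with tail $2^{2+\mu}\mu s^{-1-2\mu}$. For an interface they proposed the Flory estimate
$$\zeta_F=\frac{d+\mu(2-d)}{2\mu-1},\tag{1}$$
which extends that of Biroli, Bouchaud and Potters [2] for $d=1$. The particle problem has since been developed in the settings of Burgers turbulence [3] and Poisson–Laguerre tessellations [4]. For $d=1$ there are rigorous scaling limits [5] and numerical tests [6].

For $d=2,3$ the closest rigorous results concern Gaussian disorder. Dembin, Elboim, Hadas and Peled [7] proved $(4-d)/5\le\zeta\le(4-d)/4$ for short-range correlations. Their scaling relations also allow heavy tails, but do not determine $\zeta$. Dembin, Elboim and Peled [8] found the exact exponent for fractional Brownian potentials, which have long-range correlations. We know of no published determination of the exact roughness, or of the shock process, for short-range disorder in these dimensions.

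Here we obtain both for heavy tails. Let $\Lambda=(\mathbb Z/L\mathbb Z)^d$ with $d\in\{2,3\}$, and put $N=L^d$, $m=1/L$ and $A=-\Delta+m^2$. The energy of $u\in\mathbb R^\Lambda$ in a well centered at $r\in\mathbb R$ is
$$H(r,u)=\tfrac12\langle u-r,A(u-r)\rangle+\sum_{x}V_x(u_x).\tag{2}$$
Above each site the height axis is cut into cells $[n+U_x,n+1+U_x]$ with labels $n\in\mathbb Z$. The potential equals $-v_{x,n}$ on cell $n$, and takes the lower value where two cells meet. The offsets $U_x$ are uniform on $[0,1)$, the depths $v_{x,n}\ge0$ are identically distributed, and all these variables are independent. We assume
$$\mathbb P(v_{x,n}>v)\sim v^{-\mu}\quad(v\to\infty),\qquad \alpha:=2\mu-1\in(0,4).$$
By the Borel–Cantelli lemma $V_x(t)=o(t^2)$, so ground states exist. We write $u(r)$ for the largest one.

We use two earlier ideas. The first, from strong-pinning theory [9], is that an isolated defect feels the interface as a spring whose compliance is the on-site Green function. The second, from [7,8], is to bound heights scale by scale through the energy differences produced by shifting the disorder. The new step is a closed estimate on the error of the spring picture in the presence of all the other defects.

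Section II states this estimate. Section III derives the roughness and Section IV the shock statistics. Section V returns to the Flory argument. The appendices prove the estimate.

## II. From the interface to the particle

### A. Scales

We write $\lesssim$ and $\asymp$ for bounds up to constants independent of $L$, which is taken large. Let $G=A^{-1}$ and $g=G(x,x)$. We use the standard estimates $g\asymp\ln L$ for $d=2$, $g\asymp1$ for $d=3$, and
$$G(x,y)\lesssim |x-y|^{2-d}\big(1+\ln(L/|x-y|)\big).$$

Without disorder, lifting the site $x$ by $t$ costs $t^2/2g$ and produces the profile $tG(\cdot,x)/g$. We therefore define the *reach* of a cell of depth $v$ as $\xi=\sqrt{2gv}$. It satisfies
$$\mathbb P(\xi>t)\lesssim g^\mu t^{-2\mu}\qquad(t>0),\tag{3}$$
and $\mathbb P(\xi>t)\sim(2g)^\mu t^{-2\mu}$ when $t^2/g\to\infty$. Define
$$h=\big(N(2g)^\mu\big)^{1/\alpha},\qquad \lambda=gL^{d-2},\qquad
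a=\begin{cases}h/\lambda,&\alpha<2,\\ h\sqrt{\ln\lambda}/\lambda,&\alpha=2,\\ h\lambda^{-2/\alpha},&\alpha>2.\end{cases}\tag{4}$$

These scales have a simple heuristic meaning. About $(h/t)^\alpha$ sites are held at heights of order $t$. Each exerts a force of order $t/g$, with random sign, against a total stiffness $L^{d-2}$. For $\alpha<2$ the largest forces dominate. For $\alpha>2$ the sum is dominated by the weakest cells that stay occupied during a displacement $a$. Balancing the forces gives (4).

### B. Tilt symmetry and pinned problems

We need three variants of the potential:

- The depth law may be replaced by any law obeying (3) with a uniform constant.
- The potential has *cutoff* $b$ if all reaches are at most $b$.
- It is *$T$-periodic* if $v_{x,n+T}=v_{x,n}$, with independent depths within a period.

Sections II B and II C apply to all of them. In each case the law of $V$ is invariant under $V_x\mapsto V_x(\sigma_x+\cdot)$ for any $\sigma\in\mathbb R^\Lambda$. This is the statistical tilt symmetry (STS).

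For a set $P\subset\Lambda$ of pinned sites, put
$$E_P(\sigma)=\min_{\psi|_P=0}\Big[\tfrac12\langle\psi,A\psi\rangle+\sum_{y\notin P}V_y(\sigma_y+\psi_y)\Big],$$
and let $\psi^P(\sigma)$ be a minimizer. Only the values of $\sigma$ off $P$ matter. For $\sigma$ vanishing on $P$, the trial function $\psi^P(0)-\sigma$ gives
$$E_P(\sigma)\le E_P(0)-\langle\psi^P(0),A\sigma\rangle+\tfrac12\langle\sigma,A\sigma\rangle.\tag{5}$$
The function $E_P(\sigma)-\frac12\langle\sigma,A\sigma\rangle$ is a minimum of affine functions, so it is differentiable almost everywhere. By STS it is almost surely differentiable at any given $\sigma$. The minimizer is then unique, and $\nabla E_P=-A\psi^P$ off $P$.

For $r\le r'$ one has the elementary inequality
$$H(r,u\wedge u')+H(r',u\vee u')\le H(r,u)+H(r',u')-m^2(r'-r)\sum_x(u_x-u'_x)_+ .$$
It shows that $u(r)$ is nondecreasing. Since limits of ground states are ground states, $u(r)$ is also right-continuous. The inequality further gives a *comparison principle*: two minimizers with ordered centers and ordered prescribed values on $P$ are ordered, provided one of them is unique.

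### C. One site in the field of the others

Fix $x\notin P$. Let $G^P$ be the inverse of the restriction of $A$ to $\Lambda\setminus P$. The maximum principle gives
$$c_x:=G^P(x,x)\le g,\qquad \chi:=G^P(\cdot,x)/c_x\le G(\cdot,x)/g.\tag{6}$$
Impose $\psi_x=t$, omit $V_x$, and minimize over the other sites. The result is
$$\Phi(t)=\frac{t^2}{2c_x}+Z(t),\qquad Z(t)=E_{P\cup x}(t\chi).$$
The process $Z$ is stationary and independent of $V_x$. The error of the spring picture is measured by the length
$$B=B_{P,x}=g\sup_{t\ne0}\frac{|Z(t)-Z(0)|}{|t|}.$$
With $w=\Phi-\min\Phi$, this definition implies
$$w(t)\ge\frac{t^2-2B|t|}{2g},\qquad \Big|w(t)-\frac{t^2}{2c_x}\Big|\le\frac{2B|t|+B^2}{2g}.\tag{7}$$

The height of $x$ minimizes $w+V_x$, and the minimum value $X$ is nonpositive. Hence the site can occupy a cell of reach $\xi$ only at a height
$$|t|\le\xi+2B.\tag{8}$$

Let a superscript $\sigma$ denote a quantity computed in the shifted potential. Then
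$$E_P(\sigma)-E_P(0)=D_x+(\text{a term independent of }V_x),\qquad D_x:=X^\sigma-X.\tag{9}$$
For $\sigma$ vanishing on $P$ we write
$$|\sigma|_*=\max_{y\notin P}\frac{g|\sigma_y|}{c_y},\qquad z_x=1+|\sigma|_*+B+B^\sigma .$$

Appendix A proves the following bounds, for fixed $r$ and all $K>0$:
$$\mathbb P\big(u(r)\text{ occupies a cell of reach}>Kh\big)\lesssim K^{-\alpha},\tag{10}$$
$$\mathbb P\big(\|u(r)-r\|_\infty>Kh\big)\lesssim K^{-\alpha}\qquad\text{if }\alpha<2.\tag{11}$$

### D. The basic estimate

We use one of two settings, according to $\alpha$.

**Setting I** ($2\le\alpha<4$). Take the original potential and set to zero the depths of the cells of reach above $b$. Here $b=\lambda a$ if $\alpha=2$, and $b$ is any finite number at least $h$ if $\alpha>2$. Fix $q\in(2,3)$, with $q<\alpha$ if $\alpha>2$. Put $[Y]_P=\|Y\|_q$ and $a_*=a$.

**Setting II** ($\alpha<2$). Take a $T$-periodic potential with cutoff $b\le T$. Fix $q\in(\max(2,2\mu),3)$ and $p\ge q$. Choose $\Theta\ge\lambda$ such that
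$$\Theta^2\ge h^\alpha b^{2-\alpha},\qquad \Theta^q\ge (T/b)\,h^\alpha b^{q-\alpha},\tag{12}$$
and put $a_*=\Theta/\lambda$.

Let $\mathcal D$ record the list of depths at each site up to cyclic rotation. Given $\mathcal D$, the $V_x$ are independent uniform translates of fixed periodic functions, so STS holds conditionally. Define
$$J_{k,x}=\frac1T\sum_{n=1}^T\xi_{x,n}^{k+1},\qquad \Omega_P=\Big\{\sum_{y\notin P}J_{2,y}\le\Theta^2\Big\},\qquad [Y]_P=\big\|\mathbf 1_{\Omega_P}\mathbb E(|Y|^p\mid\mathcal D)^{1/p}\big\|_q .$$
The events $\Omega_P$ increase with $P$, and (3) gives $\mathbb P(\Omega_\emptyset^c)\lesssim h^\alpha b^{2-\alpha}/\Theta^2$. The freedom to take $p$ large will let us control many positions of the well at once.

**Proposition.** *In both settings, uniformly in $P$, $x\notin P$, $\sigma$, $f$, $b$, $T$ and $\Theta$,*
$$[B_{P,x}]_{P\cup x}\lesssim a_*,\qquad \big[N^{-1}\langle\psi^P(\sigma),f\rangle\big]_P\lesssim a_*\|f\|_\infty.\tag{13}$$

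The proof is in Appendices B and C.

Both settings approximate the original model. By (10), the cutoff in Setting I changes $u(r)$ with probability $O((h/b)^\alpha)$.

For $\alpha<2$, take $R\ge1$, $M\ge8R$ and $T=\lceil Mh\rceil$. Let $V^T$ be the periodic potential built from the cells with $-T/2\le n<T/2$, after setting to zero the depths of those of reach above $T/4$. By (3), there are such cells only with probability $O(M^{-\alpha})$. Apply (11) at $r=\pm Rh$ with $K=M/8$, and use monotonicity. Outside an event of probability $O(M^{-\alpha})$, the ground states of both potentials then lie in $[-T/4,T/4]^\Lambda$ for all $|r|\le Rh$, and the potentials agree there. Thus
$$\mathbb P\big(V\text{ and }V^T\text{ have the same ground states for all }|r|\le Rh\big)\ge1-O(M^{-\alpha}).\tag{14}$$

## III. Roughness

### A. Result

Let $\bar u=N^{-1}\sum_xu_x$ be the center of mass, and define the width by $W^2=N^{-1}\sum_x(u_x-\bar u)^2$.

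**Theorem 1.** *Let $d\in\{2,3\}$ and $1/2<\mu<5/2$, and fix $r$. As $L\to\infty$, the variables $W/a$ and $|\bar u-r|/a$ are tight. For some $c>0$, each exceeds $c$ with probability at least $c$. If $\mu>3/2$, then also $\mathbb E(u_x-r)^2\asymp a^2$.*

Explicitly, $a$ has the following order.

| | $\frac12<\mu<\frac32$ | $\mu=\frac32$ | $\frac32<\mu<\frac52$ |
|---|---|---|---|
| $d=2$ | $L^{2/\alpha}(\ln L)^{(1-\mu)/\alpha}$ | $L(\ln L)^{-1/4}(\ln\ln L)^{1/2}$ | $L^{2/\alpha}(\ln L)^{(\mu-2)/\alpha}$ |
| $d=3$ | $L^{3/\alpha-1}$ | $(L\ln L)^{1/2}$ | $L^{1/\alpha}$ |

In the proof we take $P=\emptyset$ and, by STS, $r=0$.

### B. Upper bound

Let $\Xi_x=\sup\{\xi_{x,n}:|n|\le2\xi_{x,n}+2\}$. By (8), either $|u_x|\le4B$, or $|u_x|$ is at most twice the reach of the occupied cell. Hence
$$|u_x|\le4B+2\Xi_x,\qquad \mathbb E\,\Xi_x^k\lesssim a^k+\mathbb E[\xi^{k+1};\xi>a],\tag{15}$$
where the second bound follows by summing over labels.

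In Setting I, (3) and (4) give
$$(h/a)^\alpha\le\lambda^2,\qquad N\,\mathbb E[\xi^{k+1};\xi>a]\lesssim(\lambda a)^k\quad(k=2,q).\tag{16}$$
Indeed, for $\alpha>2$ the last left-hand side is $O(h^\alpha a^{k-\alpha})$. For $\alpha=2$ it is $O(h^2\ln\lambda)$ when $k=2$, and $O(h^2b^{q-2})$ when $k=q$.

Since $\lambda^q\lesssim N$, equations (13), (15) and (16) give
$$\|u_x\|_q\lesssim a.\tag{17}$$
For $\alpha>2$ we let $b\to\infty$ and use Fatou's lemma. For $\alpha=2$ the cutoff changes the ground state with vanishing probability, because $b/h\to\infty$.

For $\alpha<2$, apply Setting II to $V^T$ with $b=T/4$ and $\Theta=M^2h$. Then $\mathbb P(\Omega_\emptyset^c)\lesssim M^{-2}$ and $N\mathbb E\xi^3\lesssim\Theta^2$. Equations (13) and (15) give $\mathbb E[\mathbf 1_{\Omega_\emptyset}u_x^2]\lesssim M^4a^2$. We transfer this to $V$ by (14), with $M$ large.

In all cases tightness follows from $\bar u^2+W^2=N^{-1}\sum_xu_x^2$.

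### C. Lower bound

For $\alpha<2$ the lower bounds follow from Theorem 2 below, whose proof does not use them. We now treat Setting I.

Let $\varphi$ be either $1$ or $\cos(2\pi x_1/L)$. Put $\sigma=Ka\varphi$, with $K$ a large constant, and $Y=E_\emptyset(\sigma)-E_\emptyset(0)$. The centered variables $\mathbb E(Y\mid V_x)$ are orthogonal projections of $Y$, and $\mathbb ED_x=0$ by STS. Hence (9) gives
$$\mathbb EY^2\ge\sum_x\mathbb E\big[\mathbb E(D_x\mid V_x)^2\big].\tag{18}$$

We compare $D_x$ with the increment of the particle energy
$$H_x(r)=\min_t\big[(t-r)^2/2g+V_x(t)\big].$$
By (8), the minima defining $X$, $X^\sigma$, $H_x(0)$ and $H_x(\sigma_x)$ are attained at heights $O(\Xi_x+z_x)$. Equations (7) and (13) then give
$$\big|\mathbb E(D_x\mid V_x)-H_x(\sigma_x)+H_x(0)\big|\lesssim a(\Xi_x+Ka)/g,\tag{19}$$
with a constant independent of $K$.

For dyadic $y\in[8Ka,b/2]$, let $\mathcal E_y$ be the event that, above $x$:

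- one cell has label in $[y/4,y/3]$ and reach in $[y,2y)$;
- no other cell has both $\xi_{x,n}>y/2$ and $|n|\le2\xi_{x,n}+2$.

On $\mathcal E_y$ we have $\Xi_x\in[y,2y)$, so these events are disjoint. Since $g^\mu y^{-\alpha}\lesssim\lambda^2/N\to0$, we also have $\mathbb P(\mathcal E_y)\asymp g^\mu y^{-\alpha}$.

On $\mathcal E_y$, for $|r|\le y/8$, the distinguished cell gives energy at most $-3y^2/8g$. Every other cell gives at least $-y^2/8g$. The particle therefore sits at the lower end $t\ge y/4$ of the distinguished cell, and
$$|H_x(\sigma_x)-H_x(0)|=\frac{|\sigma_x|\,|2t-\sigma_x|}{2g}\ge\frac{3|\sigma_x|y}{16g}.$$
A positive fraction of the sites have $|\varphi_x|\ge1/2$. At these sites this increment is at least twice the error in (19), once $K$ is large. Fix such a $K$. Then (18) and (4) yield
$$\mathbb EY^2\gtrsim\frac{a^2}{g^2}\,h^\alpha\sum_y y^{2-\alpha}\gtrsim\frac{a^2}{g^2}(\lambda a)^2=(L^{d-2}a^2)^2 .$$

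On the other hand, integrating $\nabla E_\emptyset$ along the segment from $0$ to $\sigma$ and using STS gives $\|Y\|_2\le\|\langle u,A\sigma\rangle\|_2$. The function $\varphi$ is an eigenfunction of $A$ with eigenvalue of order $L^{-2}$. Therefore
$$\|N^{-1}\langle u,\varphi\rangle\|_2\gtrsim a .$$
By (17) and the Paley–Zygmund inequality, $|N^{-1}\langle u,\varphi\rangle|\ge ca$ with probability at least $c$. This quantity equals $|\bar u|$ for the constant function, and is at most $W$ for the cosine. Removing the cutoff as above proves Theorem 1. ∎

## IV. Statistics of the shocks

### A. The Poisson limit

In this section $1/2<\mu<3/2$. Let $(x_i,t_i,\xi_i)$ be a Poisson process on $(\mathbb R/\mathbb Z)^d\times\mathbb R\times(0,\infty)$ with intensity $dx\,dt\,2\mu\xi^{-1-2\mu}d\xi$. For smooth $f$ on the unit torus, put $\varphi=(1-\Delta)^{-1}f$ and
$$S^f(r)=\lim_{k\to\infty}\sum_{\xi_i>2^{-k}}\varphi(x_i)\,(t_i-r)\,\mathbf 1\{t_i-\xi_i\le r<t_i+\xi_i\}.\tag{20}$$
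The rescaled interface, tested against $f$, is
$$S_L^f(r)=\frac1{aN}\sum_xf(x/L)\big(u_x(hr)-hr\big).$$

**Theorem 2.** *Let $d\in\{2,3\}$ and $1/2<\mu<3/2$. The limit (20) exists almost surely, locally uniformly in $r$. As $L\to\infty$, $S^f_L$ converges in law to $S^f$ in the Skorokhod $J_1$ topology on every interval $[-R,R]$, jointly for finitely many $f$.*

At fixed $r$, the points $(x_i,t_i-r)$ that contribute to (20) have intensity $dx\,|t|^{-1-\alpha}dt$. The limiting interface is thus a symmetric stable field:
$$\mathbb E\,e^{iS^f(r)}=\exp\Big(-\frac{\pi}{\Gamma(1+\alpha)\sin(\pi\alpha/2)}\int|\varphi|^\alpha\Big).$$
Taking $f=1$ and $f=\cos2\pi x_1$ gives the remaining lower bounds of Theorem 1. Stable fields of this kind also arise in a linear problem, the divisible sandpile [10].

Convergence in $J_1$ includes convergence of the individual jumps above any fixed size. Measure the position of a shock in units of $h$, and the jump $s$ of the center of mass in units of $a$. The shocks then converge to the points $(t_i\pm\xi_i,\xi_i)$, whose density is
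$$\rho(s)=4\mu\,s^{-1-2\mu}.\tag{21}$$
Each defect causes two shocks of the same size $s$, a distance $2s$ apart: one at capture and one at release. Both have the profile $s(1-\Delta)^{-1}\delta_{x_i}$.

Expressed in terms of the unscaled reach $\xi=hs$ and the unscaled position, (21) becomes $N\,2^{2+\mu}\mu g^\mu\xi^{-1-2\mu}$. This is $N$ times the large-shock tail of [1], for a particle with spring constant $1/g$.

### B. Which cells are occupied

We now prove Theorem 2. By (14), it suffices to treat $V^T$ for fixed $M$, with (20) restricted to $\xi_i\le M/4$, and then let $M\to\infty$. By linearity we may assume $f\ge0$. Constants may depend on $M$, $R$ and $f$. Heights are unscaled in this subsection and the next.

Put $\varepsilon=\lambda^{-0.01}$ and $\eta=\lambda^{-0.1}$. Call a cell *deep* if its reach exceeds $\varepsilon h$. From now on $(x_i,t_i,\xi_i)$ denote the sites, labels and reaches of the deep cells with $-T/2\le t_i<T/2$. Their mean number is $O(\varepsilon^{-2\mu})=O(\lambda^{0.03})$. With probability tending to one:

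1. their number $n_0$ is at most $\lambda^{0.04}$;
2. no site $x_i$ has a second cell of reach above $\eta h$ in the period;
3. the points $t_i\pm\xi_i$ and $\pm Rh$ are more than $20\eta h$ apart;
4. $G(x_i,x_j)/g\le\lambda^{-0.9}$ for $i\ne j$.

These are first-moment bounds. Property 2 fails with probability $O(\lambda^{0.33}/N)$. Property 3 fails with probability $O(\lambda^{0.06}\eta)$, since labels are uniform. Property 4 follows because $G/g$ has spatial average $1/\lambda$.

Take a grid on $[-Rh,Rh]$ that contains the endpoints and has mesh of order $h/\lambda^2$. Let $B_x(r)$ be $B_{\emptyset,x}$ in the potential shifted by $r$. Apply (13) with $\Theta=h\ln\lambda$, so that $\mathbb P(\Omega_\emptyset^c)\to0$. Summing conditional $p$-th moments over the grid gives
$$\big\|\mathbf 1_{\Omega_{\{x\}}}\max_{\rm grid}B_x(r)\big\|_q\lesssim\lambda^{2/p-1}h\ln\lambda .$$
This variable is independent of $V_x$. For $p$ large, Markov's inequality and a union bound over the deep cells show that, with probability tending to one, $B_{x_i}(r)\le\eta h$ for all $i$ and all grid points.

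Fix a grid point $r$ and a site $x_i$. Consider a height at distance $y$ from $r$, in a cell of reach $\xi$. Its energy relative to $\Phi(0)$, multiplied by $2g$, is within $2\eta hy$ of $y^2-\xi^2$. Consequently:

- outside the deep cell and its periodic copies, it is at least $-2\eta^2h^2$;
- in the deep cell, it is below $-2\eta^2h^2$ if $y\le\xi_i-3\eta h$;
- in the deep cell, it is positive if $y\ge\xi_i+3\eta h$, whereas the height $r$ gives a nonpositive value.

Periodic copies are never occupied, by (8) and monotonicity. Since $u_{x_i}(r)$ is nondecreasing, cell $i$ is occupied on an interval of $r$. Within $[-Rh,Rh]$, its endpoints satisfy
$$|r_i^\pm-(t_i\pm\xi_i)|\le5\eta h.\tag{22}$$

### C. The rest of the interface

Let $I(r)$ be the set of occupied deep cells. Take consecutive grid points $r_-<r_+$. By (22) and property 3, the values of $I(r)$ on $[r_-,r_+]$ belong to a list of at most two sets, and this list is determined by the deep cells alone.

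Form a potential $V^\circ$ by resampling each deep cell from the depth law conditioned on $\xi\le\varepsilon h$. It is periodic, has cutoff $\varepsilon h$, and is independent of the triples $(x_i,t_i,\xi_i)$.

Suppose that $r\in[r_-,r_+]$ and $I(r)=I$, and put $P=\{x_i:i\in I\}$. We have $V^T\le V^\circ$, with equality along $u(r)$ off $P$. Thus $u(r)$ minimizes the energy in $V^\circ$, given its own values on $P$. The comparison principle yields
$$u^-\le u(r)\le u^+ .$$
Here $u^-$ is the minimizer in $V^\circ$ with center $r_-$ and values $t_i$ on $P$, and $u^+$ is the minimizer with center $r_+$ and values $t_i+2$.

Let $\sigma^\pm$ be the $A$-harmonic extension from $P$ of these values minus $r_\pm$. Then
$$u^\pm=r_\pm+\sigma^\pm+\psi^P(r_\pm+\sigma^\pm).$$
Given the deep cells, there are $O(\lambda^2)$ such problems, all with deterministic data.

For $V^\circ$, the right-hand sides of (12) are $h^2\varepsilon^{2-\alpha}$ and $O(h^q\varepsilon^{q-2\mu})$. We may therefore take $\Theta=h\lambda^{-\delta}$, for some $\delta>0$ independent of $p$, and still have $\mathbb P(\Omega_\emptyset^c)\to0$. By (13), the maximum of $|N^{-1}\langle\psi^P,f\rangle|$ over all these problems is $O(a\lambda^{2/p-\delta})$ in probability. This is $o(a)$ when $p>2/\delta$.

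Next compare $\sigma^\pm$ with $\sum_{i\in I}(t_i-r)G(\cdot,x_i)/g$. By property 4, their difference on $P$ is bounded by some $e_0\lesssim n_0h\lambda^{-0.9}+1$. By the maximum principle, it is bounded everywhere by $e_0\sum_iG(\cdot,x_i)/g$. The spatial average of this bound is at most $n_0e_0/\lambda=o(a)$.

Put $\varphi_L=L^{-2}G[f(\cdot/L)]$. Since $r_+-r_-=o(a)$, we have shown that, in probability,
$$\sup_{|r|\le Rh}\Big|S^f_L(r/h)-\sum_{i\in I(r)}\varphi_L(x_i)\frac{t_i-r}{h}\Big|\to0.\tag{23}$$

### D. Passing to the limit

By (22) and property 3, an increasing piecewise linear change of $r$ moves each $r_i^\pm$ to $t_i\pm\xi_i$. In rescaled units it moves points by $O(\eta)$, and changes the sum in (23) by $O(n_0\eta)=o(1)$. Hence $S^f_L$ is at vanishing $J_1$ distance from
$$\tilde S_L(r)=\sum_{\xi_i>\varepsilon h}\varphi_L(x_i)\Big(\frac{t_i}h-r\Big)\mathbf 1\{t_i-\xi_i\le hr<t_i+\xi_i\}.$$
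The same change of variable works for every $f$.

Taylor expansion and the maximum principle give $\varphi_L(x)-\varphi(x/L)\to0$ uniformly. For fixed $k$, the points $(x_i/L,t_i/h,\xi_i/h)$ with $\xi_i>2^{-k}h$ converge to the corresponding Poisson points, by the definition of $h$. The limiting jump positions are distinct, so this part of $\tilde S_L$ converges in $J_1$.

It remains to bound the part $\tilde S_{L,k}$ with $2^{-k-1}<\xi_i/h\le2^{-k}$. At fixed $r$ it is a sum of independent terms of size $O(2^{-k})$, of which $O(2^{k\alpha})$ are nonzero on average. Labels on the two sides of $hr$ cancel up to rounding. The mean is therefore $O(2^{k\alpha}/h)$, which is $O(2^{-k})$ because $2^k\le1/\varepsilon$. Rosenthal's inequality gives
$$\|\tilde S_{L,k}(r)\|_p\lesssim2^{-k(1-\alpha/2)}.$$

All jumps of $\tilde S_{L,k}$ are upward. Its slope is bounded by a constant times the number of cells in this range of reaches, and that number has mean $O(2^{3k})$. A grid of mesh $2^{-4k}$ therefore gives
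$$\mathbb E\sup_{|r|\le R}|\tilde S_{L,k}(r)|\lesssim2^{4k/p-k(1-\alpha/2)}+2^{-k}.$$
For $p$ large this is summable in $k$, uniformly in $L$. The same estimate holds for the Poisson sum. This proves both the existence of (20) and the convergence. ∎

## V. Comparison with the Flory argument

In $d=2$, Theorem 1 confirms the power $\zeta_F=2/(2\mu-1)$ in (1). The logarithmic correction disappears only at $\mu=1$ and $\mu=2$. In $d=3$ the theorem gives
$$\zeta=\frac{4-2\mu}{2\mu-1}\quad\Big(\tfrac12<\mu\le\tfrac32\Big),\qquad \zeta=\frac1{2\mu-1}\quad\Big(\tfrac32\le\mu<\tfrac52\Big).$$
This equals $\zeta_F=(3-\mu)/(2\mu-1)$ only at the same two values of $\mu$.

The Flory argument charges an energy $L^{d-2}t^2$ for reaching a cell at height $t$. A localized spike costs only of order $t^2/g$, which is smaller by the factor $\lambda$. In $d=1$ this factor is of order one, and our argument does not apply.

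In $d=3$, Ref. [1] tentatively placed the return to Gaussian behavior at $\mu_c=(3+\zeta_{SR})/(1+2\zeta_{SR})$, where $\zeta_{SR}$ is the short-range Gaussian exponent. With $1/5\le\zeta_{SR}\le1/4$, as proved in [7] for fixed boundary values, this is at most $16/7$. Our exponent exceeds $1/4$ for all $\mu<5/2$, so the tail remains relevant beyond that threshold.

## VI. Conclusion

We have found the roughness of interfaces with $d=2,3$ for $1/2<\mu<5/2$, and their scaling limit and shock process for $\mu<3/2$. In the latter range the particle model of [1], with spring constant $1/g$, describes the large shocks of the interface exactly.

For $3/2<\mu<5/2$, the exponent $(4-d)/\alpha$ is that of a fractional Brownian potential with Hurst index $5/2-\mu$ [8]. This suggests that the two models share a scaling limit, which we have not proved. The range $\mu\ge5/2$ and interfaces with several height components are not treated here.

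## Appendix A: Counting nearly optimal cells

We first show that, for $v\ge1$, the number of cells meeting $\{w\le v\}$ is bounded by a variable $\mathcal N(v)$, independent of $V_x$, with
$$\|\mathcal N(v)\|_2\lesssim\sqrt{gv}.\tag{A1}$$
The argument uses the STS identity for thermal fluctuations [11], at temperature $v$.

Let $\tau(r)$ be the mean of the probability density proportional to
$$\exp\big(-[(t-r)^2/2c_x+Z(t)]/v\big),$$
which is well defined since $Z(t)=o(t^2)$. Its variance is $c_xv\,\tau'(r)$. The process $\tau(r)-r$ is stationary, so $(\tau(r)-\tau(0))/r\to1$ in probability as $r\to\infty$. The ergodic theorem, applied to the nonnegative stationary process $\tau'$, gives $\mathbb E\tau'(0)=1$.

At $r=0$ the density is at most $1/\mathcal Z$, where $\mathcal Z=\int e^{-w/v}$. Its variance is therefore at least $\mathcal Z^2/12$. Hence $\mathbb E\mathcal Z^2\le12gv$.

The function $w(t)-A(x,x)t^2/2$ is concave, and $A(x,x)\le7$. Every point with $w\le v$ is thus an endpoint of a unit interval on which $w\le5v$. We may therefore take $\mathcal N(v)=C\mathcal Z$, which proves (A1).

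Now take $P=\emptyset$ and $r=0$. An occupied cell of depth $v$ meets $\{w\le v\}$. Summing over dyadic depths gives
$$\mathbb P(|V_x(u_x)|>v)\lesssim\sum_{j\ge0}(2^jv)^{-\mu}\sqrt{g2^jv}\lesssim g^{1/2}v^{-\alpha/2}.$$
For $v<1$ the final bound is trivial. If $\xi(x)$ is the reach occupied at $x$, we obtain $N\,\mathbb P(\xi(x)>Kh)\lesssim K^{-\alpha}$, which proves (10).

Since $H(0,u)\le0$, we also have
$$u_x^2\le g\langle u,Au\rangle\le\sum_y\xi(y)^2 .$$
For $\alpha<2$, the terms with $\xi(y)\le Kh$ have total mean $O(h^2K^{2-\alpha})$. Markov's inequality and (10) give (11).

## Appendix B: Energy increments

Put $\beta=\max_{P,\,x\notin P}[B_{P,x}]_{P\cup x}$. It is finite, because the cutoff makes the minimizers bounded and $Z$ Lipschitz. For $\sigma$ vanishing on $P$, and $Y=E_P(\sigma)-E_P(0)$, we prove
$$[Y]_P\lesssim\kappa(\sigma)\big(|\sigma|_*+\beta+a_*\big),\qquad \kappa(\sigma):=\Big(\frac{|\operatorname{supp}\sigma|}N\Big)^{1/q}L^{d-2}a_*.\tag{B1}$$

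**One site.** Let $w_n$ and $w_n^\sigma$ be the minima of $w$ and $w^\sigma(\cdot-\sigma_x)$ on cell $n$. Since $X=-\max_n(v_{x,n}-w_n)_+$, and likewise for $X^\sigma$,
$$|D_x|\le\max_n\big|(v_{x,n}-w_n^\sigma)_+-(v_{x,n}-w_n)_+\big|.\tag{B2}$$
Write $\xi=\xi_{x,n}$ and $z=z_x$. By (7), the $n$-th term vanishes unless $|n|\le\xi+2z$. In that case, (7) and $|\sigma_x|/c_x\le z/g$ bound it by $Cz(\xi+z)/g$. It is also at most $\xi^2/2g$. Hence it is at most
$$Cg^{-1}\xi\min(\xi,z)\,\mathbf 1\{|n|\le\xi+2z\}.\tag{B3}$$
When summing over labels we will use $(\xi+z)\min(\xi,z)^k\le2\xi z^k$.

**Summing over sites.** By STS, $Y$ has mean zero given the potentials outside $\operatorname{supp}\sigma$. Reveal the remaining potentials one at a time, and let $\mathbb E_x$ average over $V_x$ alone. By (9), the martingale increments are conditional expectations of $D_x-\mathbb E_xD_x$.

The Burkholder–Rosenthal inequality [12] states that martingale increments $d_i$ satisfy, for $k\ge2$,
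$$\Big\|\sum d_i\Big\|_k\le C_k\Big(\Big\|\sum\mathbb E(d_i^2\mid\mathcal F_{i-1})\Big\|_{k/2}^{1/2}+\Big(\sum\mathbb E|d_i|^k\Big)^{1/k}\Big).$$
With Jensen's inequality, it gives
$$\|Y\|_k\lesssim\Big(\sum_x\|\mathbb E_xD_x^2\|_{k/2}\Big)^{1/2}+\Big(\sum_x\mathbb E|D_x|^k\Big)^{1/k},\tag{B4}$$
where the sums run over $\operatorname{supp}\sigma$. In Setting II the same bound holds conditionally on $\mathcal D$.

**Setting I.** Let $k\in\{2,q\}$. By (B3) and (16), the cells of reach above $a$ contribute to $\mathbb E_x|D_x|^k$ at most
$$C(z_x/g)^k\,\mathbb E[\xi^{k+1};\xi>a]\lesssim N^{-1}(\lambda az_x/g)^k .$$

For the other cells, the term in (B2) is at most the depth $v$. It vanishes unless $w_n\le v$ or $w_n^\sigma\le v$. These cells therefore contribute at most
$$1+C\sum_{v=2^j,\ 1\le v\le a^2/g}v^{k-\mu}\big(\mathcal N(v)+\mathcal N^\sigma(v)\big).$$
The condition $\mu<5/2$ ensures that $k-\mu+\frac12>0$. By (A1) and (16), the $L^2$ norm of this contribution is then at most
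$$Cg^{\mu-k}a^{2k-\alpha}\lesssim N^{-1}(\lambda a^2/g)^k .$$
Insert both bounds in (B4) with exponent $q$. Since $q/2<2$, $\|z_x\|_q\le1+|\sigma|_*+2\beta$ and $\lambda/g=L^{d-2}$, we obtain (B1).

**Setting II.** Condition on $\mathcal D$ and on the other sites. A cell of reach $\xi$ has a periodic copy with $|n|\le\xi+2z_x$ with probability $O((\xi+z_x)/T)$. Thus (B3) gives, conditionally,
$$\mathbb E_x|D_x|^k\lesssim(z_x/g)^kJ_{k,x}.$$
Put $\hat z_x=\mathbb E(z_x^p\mid\mathcal D)^{1/p}$. On $\Omega_P$, (B4) yields
$$g^q\,\mathbb E(|Y|^p\mid\mathcal D)^{q/p}\lesssim\Big(\sum_xJ_{2,x}\hat z_x^2\Big)^{q/2}+\Big(\sum_xJ_{p,x}\hat z_x^p\Big)^{q/p}\le\sum_x\big(\Theta^{q-2}J_{2,x}+J_{p,x}^{q/p}\big)\hat z_x^q .$$
The last step uses Hölder's inequality for the first sum and $q\le p$ for the second.

In the term $x$, enlarge $\Omega_P$ to $\Omega_{P\cup x}$. This event and $\hat z_x$ are jointly independent of the depths at $x$. By (3) and (12),
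$$N\,\mathbb EJ_{2,x}\lesssim h^\alpha b^{2-\alpha}\le\Theta^2,$$
$$N\,\mathbb EJ_{p,x}^{q/p}\le NT^{1-q/p}\,\mathbb E\xi^{q+q/p}\lesssim(T/b)^{1-q/p}h^\alpha b^{q-\alpha}\le\Theta^q .$$
Conditional STS gives $\|\mathbf 1_{\Omega_{P\cup x}}\hat z_x\|_q\le1+|\sigma|_*+2\beta$. Taking expectations proves (B1), since $\Theta/g=L^{d-2}a_*$ and $a_*\ge1$.

## Appendix C: Closing the estimate

Apply (5) and (B1) to $\pm t\sigma$, divide by $t$, and optimize over $t>0$. This gives
$$\big[\langle\psi^P(0),A\sigma\rangle\big]_P\lesssim\sqrt{\kappa(\sigma)\langle\sigma,A\sigma\rangle(\beta+a_*)}+\kappa(\sigma)|\sigma|_*.\tag{C1}$$
We will also use the following consequence of (6):
$$|G^Pf|_*\le\big\|G|f|\big\|_\infty.\tag{C2}$$

Fix $x\notin P$ and put $P'=P\cup x$. Choose $j_*$ with $L/4<2^{j_*}\le L/2$. For $0\le j<j_*$, let $Q_j$ be the cube of radius $2^j-1$ about $x$, and put $Q_{j_*}=\Lambda$.

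Let $\chi_j$ equal $1$ at $x$, vanish on $P\cup Q_j^c$, and be $A$-harmonic elsewhere. The functions $\sigma_j=\chi_{j+1}-\chi_j$ are nonnegative, vanish on $P'$, and sum to $\chi-\delta_x$. Thus
$$Z'(t)=-\sum_j\langle\psi^{P'}(t\chi),A\sigma_j\rangle\quad\text{for almost every }t.\tag{C3}$$

We now bound $\sigma_j$ uniformly in $P$. Put $\ell=2^j$, $k_j=1+\ln(L/\ell)$ and $g_j=G^{Q_j^c}(x,x)\ge1/7$. The maximum principle gives
$$0\le(G-G^{Q_j^c})(\cdot,x)\le\max_{y\notin Q_j}G(y,x)\lesssim\ell^{2-d}k_j .$$
In particular $g\lesssim g_jk_j$.

The function $\chi_j^0=G^{Q_j^c}(\cdot,x)/g_j$ dominates $\chi_j$. It satisfies $A\chi_j^0=\delta_x/g_j-\nu_j$, where $\nu_j\ge0$ is supported outside $Q_j$. Summing this equation over sites, and applying $G$ to it, give respectively
$$\sum_y\nu_j(y)\le1/g_j,\qquad G\nu_j\lesssim\ell^{2-d}k_j/g_j .$$
Off $P'$ we have $A\chi_{j+1}\le0$ and $-A\chi_j\le\nu_j$. Hence $A\sigma_j\le\nu_j$ there, and $\sigma_j\le G^{P'}\nu_j$. Using (C2) with the pinned set $P'$,
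$$|\sigma_j|_*\lesssim\frac{\ell^{2-d}k_j^2}{g},\qquad \langle\sigma_j,A\sigma_j\rangle\le\langle\sigma_j,\nu_j\rangle\lesssim\frac{\ell^{2-d}k_j^3}{g^2}.$$

The support of $\sigma_j$ has $O(\ell^d)$ sites, so
$$\kappa(\sigma_j)\ell^{2-d}\lesssim a_*(\ell/L)^\gamma,\qquad \gamma=\frac dq+2-d .$$
We have $\gamma>0$ because $d\le3$ and $q<3$. The bounds (C1) are therefore summable over $j$, and (C3) gives
$$g\,[Z'(0)]_{P'}\lesssim\sqrt{a_*(\beta+a_*)}+a_* .$$

For a stationary process $F$ and $k>1$, Wiener's maximal ergodic inequality [13] states that
$$\Big\|\sup_{t\neq0}\Big|\frac1t\int_0^tF\Big|\,\Big\|_k\le C_k\|F(0)\|_k .$$
Apply it to $Z'$, conditionally on $\mathcal D$ in Setting II, and take the maximum over $P$ and $x$. We obtain
$$\beta\lesssim\sqrt{a_*(\beta+a_*)}+a_* .$$
Since $\beta$ is finite, $\beta\lesssim a_*$. This is the first bound in (13).

For the second, STS reduces the claim to zero shift. Let $\|f\|_\infty\le1$ and apply (C1) to $\sigma=G^Pf/N$. Since $\sum_yG(x,y)=L^2$, (C2) bounds both $|\sigma|_*$ and $\langle\sigma,A\sigma\rangle$ by $L^{2-d}$. Finally, $\langle\psi^P(0),A\sigma\rangle=N^{-1}\langle\psi^P(0),f\rangle$ and $\kappa(\sigma)\le L^{d-2}a_*$. This proves the Proposition. ∎
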